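# Reservoir engineering of interacting bosonic lattices with a local squeezed drain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A squeezed reservoir on one site can stabilize a lattice of free bosons in a pure entangled state if the lattice has a generalized chiral symmetry. We extend this principle to Bose-Hubbard lattices with arbitrary hopping and on-site Kerr coefficients. Without assuming Gaussianity, we prove that the pure steady states are exactly the superpositions of squeezed states defined by chiral symmetries that pair sites of opposite Kerr coefficient. Under a condition weaker than the absence of dark modes, such a state is the only steady state, pure or mixed. Interactions can therefore restore uniqueness in lattices with extensively many dark modes. They can also select non-Gaussian states. For a single drain site we prove relaxation provided the photon number does not run away. For two mirrored lattices sharing a two-mode squeezed reservoir we prove relaxation from every initial state.

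Engineered dissipation can prepare an entangled state and then hold it in place [1,2]. For extended systems the idea is most attractive when only one site needs a tailored environment.

For free bosons this setting is well understood. After work on chains [3,4], Yanay and Clerk showed that a chiral symmetry and the absence of dark modes give a unique pure steady state on any lattice [5]. Zippilli and Vitali proved the converse: with a number-conserving quadratic Hamiltonian and one squeezed site, a unique pure Gaussian steady state requires both conditions [6]. Reference [5] names interactions as a next step. Related schemes exist for qubits and fermions [7–10]. It is also known, from work on rainbow scars, that two systems with opposite Hamiltonians share an entangled zero-energy eigenstate, and such scars occur in bosonic bilayers [11,12]. These results do not determine which interacting bosonic lattices have a pure steady state, or whether it is unique.

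Here we find all pure steady states of a finite Bose-Hubbard lattice with a local squeezed drain, at any interaction strength. We then give a criterion that excludes every other steady state. The symmetry conditions of Refs. [5,6] are the case of zero interaction.

The classification has direct consequences for design. Kerr terms of a single sign always destroy purity. Terms of paired opposite signs, available in flux-tunable circuits [13], preserve it and can remove dark modes. When several pairings are possible, the drain can prepare their coherent superposition, which lies outside the Gaussian class of Ref. [6].

## I. Model

We consider $N$ sites with Hamiltonian

$$H=\sum_{m,n}h_{mn}a_m^\dagger a_n+\frac12\sum_nU_n\,a_n^{\dagger2}a_n^2 . \tag{1}$$

The Hermitian matrix $h$ and the real numbers $U_n$ are arbitrary. A site is *nonlinear* if $U_n\ne0$. We write $U$ for the diagonal matrix of Kerr coefficients, $e_n$ for the unit vector of site $n$, and $Q$ for the total photon number.

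The reservoir acts on orthonormal drain modes $d_1,\dots,d_D\in\mathbb C^N$ through

$$L_\mu=\cosh r\;a(d_\mu)-\sinh r\;a(d_\mu)^\dagger,\qquad a(v)=\sum_nv_n^*a_n . \tag{2}$$

The main case is that of Ref. [5], with $D=1$ and $d_1=e_{n_0}$. We take $r>0$, set $\lambda=\tanh r$, and absorb the squeezing angle in a global phase. The master equation is

$$\dot\rho=-i(K\rho-\rho K^\dagger)+\Gamma\sum_\mu L_\mu\rho L_\mu^\dagger,\qquad K=H-\frac{i\Gamma}2\sum_\mu L_\mu^\dagger L_\mu, \tag{3}$$

with $\Gamma>0$. Appendix A shows that it has exactly one solution for each initial state.

## II. Coupling the whole lattice to the drain

With interactions, the absence of dark modes is replaced by two weaker conditions.

The lattice is **connected** if no proper subspace $V\subset\mathbb C^N$ has all of the following properties:

- it contains the $d_\mu$;
- it is invariant under $h$;
- each nonlinear $e_n$ lies in $V$ or in $V^\perp$.

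If such a $V$ exists, the modes in $V^\perp$ form a separate closed system. When every site other than $n_0$ is nonlinear, this condition just says that the hopping graph is connected.

Next, let $R_*$ be the smallest real subspace of $\mathbb C^N$ that contains the $d_\mu$ and is closed under the maps

$$v\mapsto ihv,\qquad v\mapsto iUv,\qquad v\mapsto\big(iU_n|v_n|^2v_n\big)_n . \tag{4}$$

The drain **resolves** the lattice if $R_*$ spans $\mathbb C^N$ over the complex numbers. It is enough that no proper subspace containing the drains be invariant under both $h$ and $U$.

If $h$ has no dark modes, the lattice is resolved, and every resolved lattice is connected. For $U=0$ the three conditions coincide.

## III. Chiral symmetry and the pure steady states

We call a symmetric unitary matrix $\sigma$ a **chiral symmetry** of the interacting lattice if

$$\sigma^\dagger h\sigma=-h^*,\qquad \sigma d_\mu^*=d_\mu, \tag{5}$$

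and every nonlinear site $n$ has a partner $\bar n$ with

$$|\sigma_{n\bar n}|=1,\qquad U_{\bar n}=-U_n . \tag{6}$$

Equation (5) is the condition of Ref. [5]. Each such $\sigma$ defines a squeezed state

$$|\psi_\sigma\rangle\propto\exp\Big(\frac\lambda2\sum_{m,n}\sigma_{mn}a_m^\dagger a_n^\dagger\Big)|0\rangle, \tag{7}$$

with $\langle a_ma_n\rangle=\sigma_{mn}\cosh r\sinh r$.

**Theorem 1.** *On a connected lattice, a pure state is a steady state of Eq. (3) if and only if it is a linear combination of the states $\psi_\sigma$. There are finitely many chiral symmetries, and their states are linearly independent.*

The proof is in Appendices B and C. That $\psi_\sigma$ is stationary follows from the mechanisms of Refs. [5,11]. The substance of the theorem is that nothing else is possible.

In particular, there is no pure steady state if a single-site drain is itself nonlinear, or if some value $U_n\neq0$ occurs more often than $-U_n$. This holds however weak the interaction is, and it covers non-Gaussian states.

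## IV. Uniqueness and relaxation

**Theorem 2.** *Suppose that a chiral symmetry $\sigma$ exists and that the drain resolves the lattice. Then $\psi_\sigma$ is the only steady state, pure or mixed. For every initial state, the Fock matrix elements of $\rho(t)$ converge to those of $p|\psi_\sigma\rangle\langle\psi_\sigma|$ for some $p>0$. If $\liminf_{t\to\infty}\langle Q\rangle_t<\infty$, then $p=1$ and the convergence is in trace norm.*

The proof is in Appendix D. Any missing weight $1-p$ must escape to infinite photon number.

Escape can be excluded in the geometry of entanglement replication [7]. Take any lattice $A$ of the form (1), with operators $a_n$. Add a copy $B$ with operators $b_n$ and parameters $-h^*$ and $-U$. Drive site $n_0$ of each copy with one arm of a two-mode squeezed vacuum, so that the jump operators are

$$\cosh r\,a_{n_0}-\sinh r\,b_{n_0}^\dagger,\qquad \cosh r\,b_{n_0}-\sinh r\,a_{n_0}^\dagger . \tag{8}$$

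**Theorem 3.** *If the site $n_0$ resolves $A$, every initial state of the doubled lattice converges in trace norm to the normalized state proportional to $\exp(\lambda\sum_na_n^\dagger b_n^\dagger)|0\rangle$.*

No symmetry is required of $A$. It can be any open chain driven at one end, with arbitrary potentials and interactions. The proof is in Appendix E.

## V. Removing dark modes with interactions

Consider the Hofstadter lattice of Ref. [5], with sites $|x|,|y|\le M$, hopping $-J$ along $x$, and hopping $-Je^{i\Phi x}$ along $y$. Place the drain at $(M,0)$ and set $U_{(x,y)}=U_0\,\mathrm{sgn}\,y$ with $U_0\neq0$. Then

$$\sigma_{(x,y),(x',y')}=(-1)^{x+y+M}\delta_{x,x'}\delta_{y,-y'}$$

satisfies Eqs. (5) and (6).

A subspace invariant under $U$ is invariant under projection onto $y>0$, $y=0$ and $y<0$. Starting from the drain, hopping followed by projection onto $y=0$ generates the central row. The other two projections give the rows $y=\pm1$, and further hopping gives the remaining rows in turn.

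The lattice is thus resolved for every flux and every $U_0\ne0$. In its unique steady state, each off-axis site is two-mode squeezed with its mirror image. At zero flux the free lattice has at least $M(2M+1)$ dark modes, namely those odd in $y$, and the interaction removes this degeneracy completely.

The same holds on any connected graph with a chiral symmetry, if all non-drain sites are nonlinear and different pairs have different $|U_n|$. The spectrum of $U$ is then simple, so its invariant subspaces are spanned by sites.

## VI. Non-Gaussian states from competing symmetries

Take two graphs with adjacency matrices $h_A$ and $h_B$. Give the first the Hamiltonian parameters $(h_A,U_0)$ and the second $(-h_B,-U_0)$. Couple a linear drain site $0$ to every vertex, with amplitude $J$ on the first graph and $-J$ on the second.

Applying Eq. (5) to $e_0$ fixes every nonzero entry of $\sigma$ to 1. The rest of Eq. (5) says that the pairing is a graph isomorphism. By Theorem 1, the dimension of the space of pure steady states equals the number of isomorphisms between the graphs.

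The smallest case with two pairings is a star with leaves $a_1,a_2$ and $b_1,b_2$. With $a_\pm=(a_1\pm a_2)/\sqrt2$, and likewise for $b_\pm$, the two Gaussian steady states are

$$|\psi_{1,2}\rangle\propto\exp\big[\lambda\big(\tfrac12a_0^{\dagger2}+a_+^\dagger b_+^\dagger\pm a_-^\dagger b_-^\dagger\big)\big]|0\rangle .$$

The swaps $a_1\leftrightarrow a_2$ and $b_1\leftrightarrow b_2$ are separately conserved. The combination that is even under both, as the vacuum is, is

$$|\Psi\rangle\propto\exp\big[\lambda\big(\tfrac12a_0^{\dagger2}+a_+^\dagger b_+^\dagger\big)\big]\cosh\big(\lambda a_-^\dagger b_-^\dagger\big)|0\rangle . \tag{9}$$

It is non-Gaussian, since its Bargmann function has zeros.

**Theorem 4.** *Within the sector even under both swaps, all conclusions of Theorem 2 hold for the star with $\Psi$ in place of $\psi_\sigma$. If instead $A$ is a uniform three-site chain driven at its center through Eq. (8), with no potentials and Kerr coefficient $U_0\neq0$ on both ends, the vacuum converges in trace norm to (9) with $\tfrac12a_0^{\dagger2}$ replaced by $a_0^\dagger b_0^\dagger$.*

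The proof is in Appendix F. At $U_0=0$ the modes $a_-$ and $b_-$ would stay empty, so this factor of the state is produced entirely by the interaction.

## VII. Conclusion

Chiral symmetry remains necessary and sufficient for a pure steady state in the presence of on-site interactions, once it is required to pair sites of opposite Kerr coefficient. Interactions also weaken the condition for uniqueness and give access to non-Gaussian states.

Three questions remain open. For a single drain site we have not proved that $p=1$ without a bound on the photon number. We have not shown that the resolving condition is necessary for uniqueness. Finally, we give no relaxation rate, which would be needed to quantify robustness against loss.

## Appendix A: Meaning of the master equation

A solution is a family of density matrices satisfying

$$\frac{d}{dt}\langle f|\rho|g\rangle=-i\langle K^\dagger f|\rho|g\rangle+i\langle f|\rho|K^\dagger g\rangle+\Gamma\sum_\mu\langle L_\mu^\dagger f|\rho|L_\mu^\dagger g\rangle \tag{A1}$$

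for all Fock states $f,g$. Let $\mathcal S$ be the space of vectors with all moments of $Q$ finite. Polynomial operators preserve $\mathcal S$. Truncating $f$ and $g$ in the integrated form of (A1) extends that equation to $\mathcal S$.

Existence and uniqueness are standard for such equations [14]. We include the argument because Appendix E uses it.

Compress $H$ and $L_\mu$ to the space $Q\le M$. The resulting evolution contracts the trace norm and obeys $d\langle Q\rangle/dt\le D\Gamma\sinh^2r$. For an initial state of bounded photon number, a subsequence of these evolutions therefore converges to a trace-preserving solution as $M\to\infty$. Contractivity extends this to all initial states.

Conversely, let $\rho(t)$ be any solution. Put $\chi=\chi(Q/M)$, where $\chi(\cdot)$ is Lipschitz, equals 1 on $[0,1]$, and vanishes beyond 2. In operator norm,

$$[\chi,L_\mu]=O(M^{-1/2}),\qquad[\chi,L_\mu^\dagger L_\mu]=O(1),\qquad \chi L_\mu,\ L_\mu\chi=O(M^{1/2}).$$

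Both commutators vanish on states with $Q<M-2$, and $[\chi,H]=0$. Hence $\chi\rho\chi$ solves any cutoff equation whose space includes $Q\le2M+2$, up to an error of trace norm $O(\mathrm{Prob}_t[Q\ge M-2]^{1/2})$. This error is bounded and tends to zero at each $t$. By contractivity, $\rho(t)$ is the limit of the cutoff evolutions, and so it is unique.

## Appendix B: The algebra generated by the drain

Set $z_n=\lambda^{1/2}a_n^\dagger$ and $\partial_n=\lambda^{-1/2}a_n$, so that $[\partial_m,z_n]=\delta_{mn}$. Every state is $\Phi(z)|0\rangle$ for an entire function $\Phi$, and

$$H=\sum_{m,n}h_{mn}z_m\partial_n+\frac12\sum_nU_nz_n^2\partial_n^2 .$$

Define

$$\ell_v=\sum_n(v_n^*\partial_n-v_nz_n).$$

This is real-linear in $v$, and $L_\mu\propto\ell_{d_\mu}$. Direct calculation gives

$$[\ell_v,\ell_{v'}]=-2i\,\mathrm{Im}\,v^\dagger v',\qquad\Big[\ell_v,\sum h_{mn}z_m\partial_n\Big]=i\ell_{ihv}. \tag{B1}$$

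Call $v$ a *cell vector* if its support $C$ consists of nonlinear sites and both $|v_n|$ and $|U_n|$ are constant on $C$. Let $C_\pm$ be the part of $C$ where $\pm U_n>0$. A subscript $W$ denotes Weyl ordering.

Commutators with a Kerr term are a familiar way to generate polynomial operators [15]. We need the following version, in which only the drain is addressed.

**Lemma.** *Let $\mathfrak g$ be a complex Lie algebra of polynomials in $z,\partial$ that contains no nonzero constant. Suppose it contains every $\ell_{d_\mu}$ and an element*

$$K'=H-E+\sum_\mu Y_\mu\ell_{d_\mu},$$

*where $E$ is a number and each $Y_\mu$ is linear. Let $R=\{v:\ell_v\in\mathfrak g\}$. Then:*

*(a) $\mathrm{Im}\,v^\dagger v'=0$ on $R$, and $R$ is closed under the maps (4).*

*(b) $R$ is spanned by cell vectors and by vectors that vanish on all nonlinear sites.*

*(c) If $v\in R$ is a cell vector, then after absorbing the phases of $v_n$ into the site operators,*

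$$T_{jk}=\sum_{n\in C_+}(\partial_n^jz_n^k)_W-\sum_{n\in C_-}(z_n^j\partial_n^k)_W\in\mathfrak g\qquad(j,k\ge0). \tag{B2}$$

*In particular, $|C_+|=|C_-|$.*

*Proof.* The first claim of (a) follows from (B1), since $\mathfrak g$ contains no nonzero constant.

**Step 1: separating amplitudes.** For $v\in R$, the triple commutator is

$$\mathrm{ad}_{\ell_v}^3K'=6i\,\ell_{iU|v|^2v}.$$

So $R$ is closed under the cubic map in (4), and hence under its flow

$$v_n\mapsto e^{i\omega_ns}v_n,\qquad\omega_n=U_n|v_n|^2 .$$

Average this flow over $s$ against $\cos\Omega s$ and $\sin\Omega s$. We find that $R$ contains the restriction $v^\Omega$ of $v$ to the sites with $|\omega_n|=\Omega$. It also contains $\mathcal Jv^\Omega$, where $\mathcal J=i\,\mathrm{sgn}\,U$. The piece $v^0$ vanishes on nonlinear sites.

**Step 2: one-site sums.** Take a piece with $\Omega>0$, call it $v$, and scale it so that $|U_n||v_n|^2=1$ on its support $C$. Define

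$$(u_n,w_n)=\begin{cases}(\partial_n/v_n,\ z_n/v_n^*),&n\in C_+,\\ (z_n/v_n^*,\ \partial_n/v_n),&n\in C_-,\end{cases}\qquad T(F)=\sum_{n\in C}\frac{F(u_n,w_n)_W}{U_n}.$$

Then $[u_n,w_n]=U_n$, and

$$\ell_v=T(u)-T(w),\qquad i\ell_{\mathcal Jv}=T(u)+T(w).$$

Thus $T(u),T(w)\in\mathfrak g$. Their commutator $T(1)$ is a constant, so it vanishes. The Moyal expansion gives

$$[T(F),T(G)]=T(F_uG_w-F_wG_u)+\cdots, \tag{B3}$$

where the omitted terms contain at least three derivatives of each of $F$ and $G$.

The Kerr terms on $C$ are

$$\frac12\sum_{n\in C}U_nz_n^2\partial_n^2=\frac12T(u^2w^2)-\sum_{n\in C}U_n\big(z_n\partial_n+\tfrac14\big). \tag{B4}$$

Double commutators of $K'$ with $T(u)$ and $T(w)$ therefore put $T(u^2)$, $T(uw)$ and $T(w^2)$ in $\mathfrak g$, up to additive constants. Their adjoint actions form an $\mathfrak{sl}_2$. Under it each pair $(u_n,w_n)$ is a doublet, and variables outside $C$ are invariant.

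The operator $T(u^2w^2)$ has spin 2. The rest of $K'$ is at most quadratic in the variables of $C$, so it has only spins $\le1$. A polynomial in the Casimir operator isolates the spin-2 part and preserves $\mathfrak g$. Hence $T(u^2w^2)\in\mathfrak g$.

Commuting with $T(w)$ gives $T(uw^2)$, and commuting with $T(u)$ gives $T(u^2w)$. The exact relation

$$[T(u^2w),T(u^k)]=-k\,T(u^{k+1})$$

then yields every $T(u^k)$. The $\mathfrak{sl}_2$ action yields $T(F)$ for every polynomial $F$. For a cell vector this is (c), with $T_{00}=|C_+|-|C_-|=0$.

**Step 3: separating Kerr coefficients.** Including the one nonzero correction in (B3),

$$[T(u^4),T(w^3)]=12\,T(u^3w^2)+6\sum_{n\in C}U_nu_n .$$

So $\sum U_nu_n\in\mathfrak g$, and by the $\mathfrak{sl}_2$ action $\sum U_nw_n\in\mathfrak g$. Their difference is $\ell_{U^2v}$.

Apply Step 1 to $U^2v$, for which $|\omega_n|=U_n^4$. This splits $v$ into cell vectors belonging to $R$, which proves (b).

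For a cell vector, $iUv$ is a real multiple of $\mathcal Jv$. For a vector vanishing on nonlinear sites, $iUv=0$. Thus $R$ is closed under $iU$.

**Step 4: hopping.** For $v\in R$, the commutator $[\ell_v,Y_\mu\ell_{d_\mu}]$ is a multiple of $\ell_{d_\mu}$, so these terms can be dropped.

If $v$ vanishes on nonlinear sites, then $[\ell_v,K']$ gives $ihv\in R$ by (B1). If $v$ is a cell vector, we use $K'-\frac12T(u^2w^2)\in\mathfrak g$ instead. By (B4) this gives $i(h-U)v\in R$, and hence $ihv\in R$. Together with (b), this completes (a). ∎

## Appendix C: Classification of pure steady states

**1. Pure steady states are dark.** We use the argument of Ref. [2], together with a photon balance that excludes displacements.

Let $|\psi\rangle\langle\psi|$ be stationary. In (A1), take $f=g$ of bounded photon number and orthogonal to $\psi$. This gives $\langle f|L_\mu\psi\rangle=0$. Hence $L_\mu\psi=\alpha_\mu\psi$ for some numbers $\alpha_\mu$.

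Each drain mode is therefore in a displaced squeezed state and has finite moments. Its mean amplitude $A_\mu$ satisfies $\alpha_\mu=A_\mu\cosh r-A_\mu^*\sinh r$.

Stationarity of the finite-rank observable $q_M=\min(Q-M,0)$ gives

$$\sum_\mu\mathrm{Re}\,\langle L_\mu\psi|[q_M,L_\mu]\psi\rangle=0 .$$

As $M\to\infty$,

$$[q_M,L_\mu]\psi\to-\big(\cosh r\,a(d_\mu)+\sinh r\,a(d_\mu)^\dagger\big)\psi$$

in norm. The balance becomes $\sum_\mu|A_\mu|^2=0$, so $L_\mu\psi=0$. Equation (A1) then reduces to $H\psi=E\psi$.

It remains to find the nonzero entire solutions of

$$\ell_{d_\mu}\Phi=0,\qquad(H-E)\Phi=0 . \tag{C1}$$

**2. Gaussian solutions.** Let $\Phi_\sigma=\exp(\frac12z^T\sigma z)$ with $\sigma$ symmetric and unitary. Then $\ell_v\Phi_\sigma=0$ exactly when $\sigma v^*=v$. Also,

$$\frac{H\Phi_\sigma}{\Phi_\sigma}=z^Th\sigma z+\frac12\sum_nU_n\sigma_{nn}z_n^2+\frac12\sum_nU_nz_n^2(\sigma z)_n^2 .$$

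For an eigenfunction, this polynomial must vanish and $E=0$.

Consider the quartic part at a nonlinear site $n$.

- The coefficient of $z_n^4$ gives $\sigma_{nn}=0$.
- The coefficient of $z_n^2z_kz_l$, with $n,k,l$ distinct, gives $\sigma_{nk}\sigma_{nl}=0$. Row $n$ thus has one nonzero entry $\sigma_{n\bar n}$, of modulus 1.
- The coefficient of $z_n^2z_{\bar n}^2$ gives $U_{\bar n}=-U_n$.

Conversely, (6) makes the quartic terms cancel in pairs. The quadratic part then vanishes exactly when $h\sigma$ is antisymmetric, which is $\sigma^\dagger h\sigma=-h^*$.

So $\Phi_\sigma$ solves (C1) if and only if $\sigma$ is a chiral symmetry. All these solutions have $E=0$, so their linear combinations are also steady.

**3. Splitting a solution along a cell.** Let $\Phi$ solve (C1). Apply the Lemma to the algebra $\mathfrak g(\Phi)$ of all polynomial operators that annihilate $\Phi$, and call the resulting space $R(\Phi)$.

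Take a cell vector in $R(\Phi)$. Denote the variables on $C_+$ by $x_1,\dots,x_c$, those on $C_-$ by $y_1,\dots,y_c$, and the others by $z'$.

The operators $T_{j0}$ give $\sum_i\partial_{x_i}^j\Phi=\sum_iy_i^j\Phi$ for all $j$. By Newton's identities, $S(\partial_x)\Phi=S(y)\Phi$ for every symmetric polynomial $S$. This is a classical system [16], which we solve directly.

It implies $\prod_m(\partial_{x_i}-y_m)\Phi=0$ for each $i$. When the $y_m$ are distinct, $\Phi$ is therefore a sum of exponentials $\exp(\sum_ix_iy_{\pi(i)})$. The symmetric equations force each map $\pi$ to be a permutation:

$$\Phi=\sum_{\pi\in S_c}g_\pi(y,z')\exp\Big(\sum_ix_iy_{\pi(i)}\Big). \tag{C2}$$

By Lagrange interpolation in the $\partial_{x_i}$, the coefficients $g_\pi$ are holomorphic on the connected open set where the $y_m$ are distinct.

On that set, the exponentials are linearly independent over polynomials in $x$. Hence *every element of $\mathfrak g(\Phi)$ annihilates each term of (C2) separately.*

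Apply this to

$$T_{j1}-\tfrac j2T_{j-1,0}=\sum_ix_i\partial_{x_i}^j-\sum_iy_i^j\partial_{y_i},$$

with the second term on the left absent for $j=0$. The result is $\sum_iy_i^j\partial_{y_i}g_\pi=0$ for $j=0,\dots,c-1$. The Vandermonde determinant is nonzero, so $g_\pi$ does not depend on $y$.

Each nonzero term $\Phi_\pi$ of (C2) is thus an entire solution of (C1), with $R(\Phi_\pi)\supseteq R(\Phi)$. It is also annihilated by $\partial_{x_i}-y_{\pi(i)}$ and $\partial_{y_{\pi(i)}}-x_i$. For each matched pair of sites $n,m$, the space $R(\Phi_\pi)$ therefore contains $e_n+e_m$ and $i(e_n-e_m)$. Its complex span contains every site of $C$.

**4. Induction.** Let $V$ be the complex span of $R(\Phi)$.

Suppose some nonlinear $e_n$ lies in neither $V$ nor $V^\perp$. By part (b) of the Lemma, $n$ belongs to a cell. Step 3 then writes $\Phi$ as a finite sum of solutions, each with strictly larger $V$. This branching is analogous to individualization and refinement in graph isomorphism algorithms [17].

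The process ends after at most $N$ rounds. For each final term, $V$ contains the drains, is invariant under $h$, and has every nonlinear site in $V$ or $V^\perp$. Connectedness gives $V=\mathbb C^N$.

Since $\mathrm{Im}\,v^\dagger v'=0$ on $R$, a real orthonormal basis $v_1,\dots,v_N$ of $R$ is a unitary basis of $\mathbb C^N$. The equations $\ell_{v_k}\Phi=0$ become $\nabla\Phi=\sigma z\,\Phi$, where $\sigma=\sum_kv_kv_k^T$ is symmetric and unitary. So the term is a multiple of $\Phi_\sigma$, and $\sigma$ is a chiral symmetry by Step 2.

**5. Counting.** Suppose $\sigma$ and $\sigma'$ have the same pairing of nonlinear sites. Then $\sigma'\sigma^\dagger$ commutes with $h$, fixes each $d_\mu$, and has every nonlinear $e_n$ as an eigenvector. By connectedness its fixed space is all of $\mathbb C^N$, so $\sigma'=\sigma$.

There is thus at most one symmetry per pairing. Distinct Gaussians are linearly independent, as one sees by restricting them to a generic line. This proves Theorem 1. ∎

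## Appendix D: Uniqueness of the steady state

We use the monotonicity of the population of a dark state, an idea familiar from the theory of absorbing states [2,18]. Fix a solution $\rho(t)$ and define

$$\mathcal Z=\{f\in\mathcal S:\langle f|\rho(t)|f\rangle\to0\}.$$

By the Cauchy-Schwarz inequality, $\mathcal Z$ is a subspace, and $\langle f|\rho|g\rangle\to0$ whenever $f\in\mathcal Z$.

Applying (A1) twice shows that each matrix element between vectors of $\mathcal S$ has a bounded second derivative. If such a function converges, its first derivative tends to zero (Barbalat's lemma). We use this three times.

1. Let $\psi$ be any pure steady state from Theorem 1. Then $K^\dagger\psi=0$, and
$$\frac d{dt}\langle\psi|\rho|\psi\rangle=\Gamma\sum_\mu\langle L_\mu^\dagger\psi|\rho|L_\mu^\dagger\psi\rangle\ge0 .$$
The population increases to a limit $p$, and so $L_\mu^\dagger\psi\in\mathcal Z$.

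2. If $f\in\mathcal Z$, then (A1) with $g=f$ gives $L_\mu^\dagger f\in\mathcal Z$.

3. If $f\in\mathcal Z$, take $g=K^\dagger f$ in (A1). All other terms tend to zero, so $\langle K^\dagger f|\rho|K^\dagger f\rangle\to0$. Thus $K^\dagger f\in\mathcal Z$.

Let $\mathfrak g$ be the Lie algebra generated by $K$ and the $L_\mu$. The three facts give

$$X_1^\dagger\cdots X_k^\dagger\,\psi\in\mathcal Z\qquad\text{for }k\ge1\text{ and }X_i\in\mathfrak g . \tag{D1}$$

This algebra annihilates $\psi_\sigma$, so it contains no nonzero constant. The Lemma applies with $K'=K$ and shows that $\ell_v\in\mathfrak g$ for all $v\in R_*$.

If the drain resolves the lattice, these operators span all $N$ Bogoliubov annihilation operators of $\psi_\sigma$. By (D1), $\mathcal Z$ contains every excited state of the Bogoliubov Fock basis. Since $\|\rho\|\le1$, the matrix elements of $\rho(t)$ converge to those of $p|\psi_\sigma\rangle\langle\psi_\sigma|$. Applied to a constant solution, this proves uniqueness.

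If $p=0$, the population of $\psi_\sigma$ vanishes at all times. Repeating steps 1–3 with "vanishes identically" in place of "tends to zero" gives $\rho=0$, which is impossible. So $p>0$.

Finally, for every $M$, convergence on the finite-dimensional space $Q\le M$ gives

$$p\ \ge\ \lim_{t\to\infty}\mathrm{Prob}_t[Q\le M]. \tag{D2}$$

If $\langle Q\rangle$ is bounded along a sequence of times tending to infinity, Markov's inequality gives $p=1$. Fidelity tending to one with a pure state implies trace-norm convergence. This proves Theorem 2. ∎

## Appendix E: Two mirrored lattices

Up to a unitary mixing of jump operators, Eq. (8) is Eq. (2) with

$$d_1=(e_{n_0},e_{n_0})/\sqrt2,\qquad d_2=(ie_{n_0},-ie_{n_0})/\sqrt2 .$$

Exchanging the two copies is a chiral symmetry.

On vectors of the form $(v,v^*)$, the maps (4) act as the maps of lattice $A$ act on $v$. They also commute with $v\mapsto iv$. If $n_0$ resolves $A$, then $R_*$ contains every $(v,v^*)$. These vectors span the doubled space, so Theorem 2 applies.

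To bound the photon number, impose separate cutoffs $Q_A,Q_B\le M$, as Appendix A allows. Write $a$ and $b$ for the truncated drain operators. For an observable $X$ of the first copy, the terms of its equation of motion that involve $b$ are proportional to

$$b[X,a]+[a,X]b+b^\dagger[X,a^\dagger]+[a^\dagger,X]b^\dagger=0 .$$

The reduced state $\rho_A$ therefore obeys a closed Lindblad equation, with loss rate $\Gamma\cosh^2r$ and gain rate $\Gamma\sinh^2r$ at site $n_0$. The operator $\lambda^{2Q_A}$ is stationary for this equation, by detailed balance and number conservation.

If initially $Q\le M_0$, then $\rho_A(0)\le\lambda^{2(Q_A-M_0)}$. Positivity of the evolution preserves this inequality at all times and for all cutoffs. The same holds for $B$. Since $\lambda^{2Q_A}$ has finite trace,

$$\sup_t\mathrm{Prob}_t[Q>m]\to0\qquad(m\to\infty). \tag{E1}$$

Trace-norm contractivity extends (E1) to all initial states. Equation (D2) then gives $p=1$, which proves Theorem 3. The bound (E1) does not use the resolving condition. ∎

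## Appendix F: The non-Gaussian example

In both versions of Theorem 4, the vector $ihd_1$ is a cell vector on the four leaves. Multiplying it by $\mathcal J$ gives a cell vector with equal real entries. The algebra $\mathfrak g$ of Appendix D therefore contains every $T_{jk}$ for this cell.

Consider vectors $P\psi_1$, where $P$ is a polynomial in the leaf creation operators. To leading order in degree, $a_i$ acts on them as $\lambda b_i^\dagger$, and $b_i$ acts as $\lambda a_i^\dagger$. Thus $T_{jk}^\dagger$ acts to leading order as multiplication by

$$\big(\lambda^{(3k-j)/2}-\lambda^{(3j-k)/2}\big)\,s_{jk},\qquad s_{jk}=\sum_{i=1,2}a_i^{\dagger j}b_i^{\dagger k}.$$

The prefactor is nonzero for $j\ne k$.

Write $x_\pm=a_\pm^\dagger$ and $y_\pm=b_\pm^\dagger$. The algebra generated by the $s_{jk}$ with $j\neq k$ contains, successively:

- $x_+$ and $y_+$, from $s_{10}$ and $s_{01}$;
- $x_-^2$ and $y_-^2$, from $s_{20}$ and $s_{02}$;
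- $x_+x_-y_-$ and $y_+x_-y_-$, from $s_{21}$ and $s_{12}$;
- $x_-^3y_-$ and $x_-y_-^3$, from $s_{31}$ and $s_{13}$.

It therefore contains every monomial of even total degree in $(x_-,y_-)$, except possibly $x_-y_-$ itself.

Let $\mathcal M$ be the span of nonempty products of the $T_{jk}^\dagger$ applied to $\psi_1$. Let $\mathcal E$ be the Hilbert space of states that are even under the simultaneous swap and annihilated by the $L_\mu$. By induction on degree, $\mathcal M$ together with $\psi_1$ and $x_-y_-\psi_1$ spans all even polynomials applied to $\psi_1$. These are dense in $\mathcal E$.

The closure of $\mathcal M$ thus has codimension at most two in $\mathcal E$. It is orthogonal to both $\psi_1$ and $\psi_2$, since $\mathfrak g$ annihilates them. It is therefore exactly their orthogonal complement in $\mathcal E$.

By (D1), $\mathcal M\subset\mathcal Z$. Applying positive powers of the $L_\mu^\dagger$ to $\mathcal M$, $\psi_1$ and $\psi_2$ also gives vectors of $\mathcal Z$, and these are dense in the even states with excited drains.

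For an initial state even under both swaps, the direction $\psi_1-\psi_2$ is never populated. Only the population of $\Psi\propto\psi_1+\psi_2$ can survive. The arguments for $p>0$ and $p=1$ in Appendix D apply unchanged. In the doubled geometry, (E1) gives $p=1$ unconditionally. This proves Theorem 4. ∎

## References

1. J. F. Poyatos, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **77**, 4728 (1996).
2. B. Kraus, H. P. Büchler, S. Diehl, A. Kantian, A. Micheli, and P. Zoller, Phys. Rev. A **78**, 042307 (2008).
3. S. Zippilli, J. Li, and D. Vitali, Phys. Rev. A **92**, 032319 (2015).
4. S. Ma, M. J. Woolley, I. R. Petersen, and N. Yamamoto, arXiv:1611.00726.
5. Y. Yanay and A. A. Clerk, Phys. Rev. A **98**, 043615 (2018); arXiv:1710.10318.
6. S. Zippilli and D. Vitali, Phys. Rev. Lett. **126**, 020402 (2021); arXiv:2008.02539.
7. S. Zippilli, M. Paternostro, G. Adesso, and F. Illuminati, Phys. Rev. Lett. **110**, 040503 (2013).
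8. A. Pocklington, Y.-X. Wang, Y. Yanay, and A. A. Clerk, arXiv:2107.14121.
9. J. Angeletti, S. Zippilli, and D. Vitali, arXiv:2212.05346.
10. Revathy B. S, N. R. Cooper, and S. Dutta, arXiv:2612.48238.
11. C. M. Langlett, Z.-C. Yang, J. Wildeboer, A. V. Gorshkov, T. Iadecola, and S. Xu, arXiv:2107.03416.
12. J. Wildeboer *et al.*, arXiv:2209.05527.
13. N. E. Frattini *et al.*, Phys. Rev. Applied **10**, 054020 (2018).
14. A. M. Chebotarev and F. Fagnola, J. Funct. Anal. **153**, 382 (1998).
15. S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. **82**, 1784 (1999).
16. R. Steinberg, Trans. Amer. Math. Soc. **112**, 392 (1964).
17. B. D. McKay, Congr. Numer. **30**, 45 (1981).
18. B. Kümmerer and K. Schwieger, arXiv:1402.2448.
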